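\documentclass[twocolumn, 10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}

\newcommand{\ZB}{Z_{\mathrm{Bethe}}}
\newcommand{\FB}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbb{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Loop Calculus at Boundary Minima of the Bethe Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The loop calculus writes the partition function of a graphical model as its Bethe approximation times a sum over generalized loops.
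The known formulas, including Mori's formula for non-binary alphabets, start from a fixed point of belief propagation (BP).
Under hard constraints, the minimum of the Bethe free energy need not be such a point.
Here a loop calculus is obtained at every local minimum, for every factor graph on a finite alphabet.
Its weights are read off from formal power series, and they equal Mori's weights at interior points.
We also determine when ordinary messages suffice.
For almost all local fields, a local minimum is a BP fixed point if and only if its supports pass a combinatorial test.
For binary linear codes, every local minimum is a BP fixed point.
On the other hand, for an open set of weights on a small binary factor graph, no holographic transformation, even a complex one, gives a loop calculus whose leading term is the Bethe approximation.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} Bethe approximation $\ZB(G)$ of the partition function $Z(G)$ of a graphical model $G$ is defined by minimizing the Bethe free energy over a polytope of locally consistent marginals.
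Its error is described by the loop calculus of Chertkov and Chernyak~\cite{cc2006},
\begin{equation}
Z(G)=\ZB(G)\Biggl(1+\sum_{E'\in\mathcal{G}}\cK_G(E')\Biggr),
\label{eq:LC}
\end{equation}
in which $\mathcal{G}$ consists of the non-empty edge sets without a node of degree one.
The original formula, for the binary alphabet, was extended recursively to larger alphabets in~\cite{cc2007}.
Mori~\cite[Theorem 12]{mori} found explicit weights for every finite alphabet, and showed that they agree with the expansion of Xiao and Zhou~\cite{xz}.
The loop calculus has been applied to decoding~\cite{cclp}, to the permanent~\cite{wc} and to tensor networks~\cite{evenbly}, \cite{mz}, \cite{tindall}.

These works do not establish~\eqref{eq:LC} for every $G$.
They establish an identity at a fixed point of belief propagation (BP), and Mori's theorem is stated for stationary points in the interior of the polytope.
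If all local functions are positive, the minimum is such a point~\cite{yfw}, \cite{ccm}.
Under hard constraints, such as parity checks, the minimum may lie on the boundary.
The most general loop calculus known to us, due to Huang and Vontobel~\cite{hv2025}, admits messages with zero or complex entries, but it still takes a fixed point as given.
Yedidia, Freeman and Weiss~\cite{yfw} conjectured that the correspondence between the Bethe free energy and BP fixed points survives hard constraints.
Huang and Vontobel~\cite{hv2022} gave examples in which it does and examples in which it does not.
One may also replace the zeros of the local functions by small positive numbers~\cite{ccm}, but we will see that the individual weights can then diverge.

This paper removes the hypothesis of an interior point, and does not assume a fixed point in its place.
Theorem~\ref{thm:main} gives a loop calculus at every local minimum of every factor graph, so that~\eqref{eq:LC} always holds.
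The weights come from running BP over a ring of formal power series.
One would prefer a holographic transformation with numerical entries, as in~\cite{cc2007}, \cite{mori}.
We determine when this is possible with non-negative messages.
Outside a null set of local fields, a local minimum is a BP fixed point exactly when its supports pass a test that does not involve the weights (Theorem~\ref{thm:generic}).
For binary linear codes the conjecture of~\cite{yfw} holds without exception (Theorem~\ref{thm:code}).
In general, a numerical transformation does not exist even over the complex field, and this failure is stable under perturbation of the weights (Theorem~\ref{thm:counter}).

Section~\ref{sec:factor} fixes the notation.
Section~\ref{sec:bethe} extends the stationary condition of the Bethe free energy to the boundary.
The main theorem is proved in Section~\ref{sec:loop}.
Section~\ref{sec:fixed} compares boundary minima with BP fixed points, using a duality argument given in the Appendix.
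Section~\ref{sec:example} contains the counterexample.

\section{Factor graph and preliminaries}\label{sec:factor}
A factor graph $G$ has variable nodes $V$, factor nodes $F$, edges $E\subseteq V\times F$ and a finite alphabet $\cX$.
Each $i\in V$ carries a local field $h_i\colon\cX\to\mathbb{R}_{>0}$.
Each $a\in F$, with neighborhood $\partial a$, carries a function $f_a\colon\cX^{\partial a}\to\mathbb{R}_{\ge0}$, whose zeros are the hard constraints.
The partition function is
\begin{equation*}
Z(G):=\sum_{\bm{x}\in\cX^V}\prod_{a\in F}f_a(\bm{x}_{\partial a})\prod_{i\in V}h_i(x_i).
\end{equation*}
We assume $Z(G)>0$.
Since components can be treated separately, we also assume that $G$ is connected and has an edge.

It is convenient to treat the two kinds of nodes alike.
For $v\in V\cup F$, let $E_v$ be the set of edges at $v$, and define $g_v$ on $\cX^{E_v}$ as follows.
For $a\in F$, put $g_a:=f_a$.
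For $i\in V$, put $g_i(\bm{x}):=h_i(z)$ if all coordinates of $\bm{x}$ equal $z$, and $g_i(\bm{x}):=0$ if they are not all equal.
Then
\begin{equation*}
Z(G)=\sum_{\bm{x}\in\cX^E}\prod_v g_v(\bm{x}_{E_v}).
\end{equation*}
The support of $g_v$ is denoted by $\cS_v$, and its elements are called assignments at $v$.
Whenever $e$, $u$ and $v$ appear together, $u$ and $v$ are the two endpoints of the edge $e$, in either order.
A set $E'\subseteq E$ is a generalized loop if $|E'\cap E_v|\ne1$ for all $v$.
The indicator of a statement is written $\ind\{\cdot\}$.

\section{Bethe approximation and belief propagation}\label{sec:bethe}
A family $\delta=((\delta_v\in\mathbb{R}^{\cS_v})_v,(\delta_e\in\mathbb{R}^{\cX})_e)$ is \emph{consistent} if
\begin{equation}
\delta_e(z)=\sum_{\bm{x}\in\cS_v,\,x_e=z}\delta_v(\bm{x})
\label{eq:cons}
\end{equation}
for all $v$, $e\in E_v$ and $z\in\cX$.
All its members then have the same sum, called the mass.
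The local marginal polytope $\cL(G)$ consists of the non-negative consistent families of mass one.

\begin{definition}[Bethe approximation]
The Bethe free energy of $b\in\cL(G)$ is
\begin{align*}
\FB(b)&:=\sum_v\sum_{\bm{x}\in\cS_v}b_v(\bm{x})\log\frac{b_v(\bm{x})}{g_v(\bm{x})}\\
&\qquad-\sum_e\sum_{z\in\cX}b_e(z)\log b_e(z).
\end{align*}
Put $\ZB(b):=\exp\{-\FB(b)\}$ and $\ZB(G):=\max_b\ZB(b)$.
\end{definition}
This is the usual definition, because $b_e=b_i$ for every edge $e$ at a variable node $i$.

\begin{definition}[BP fixed point]
For messages $m_{e\to v}\colon\cX\to\mathbb{C}$, let
\begin{align}
n_{v\to e}(z)&:=\sum_{\bm{x}\in\cS_v,\,x_e=z}g_v(\bm{x})\prod_{e'\in E_v\setminus\{e\}}m_{e'\to v}(x_{e'})\label{eq:n}\\
Z_v&:=\sum_{\bm{x}\in\cS_v}g_v(\bm{x})\prod_{e\in E_v}m_{e\to v}(x_e)\label{eq:Zv}
\end{align}
and $Z_e:=\sum_z m_{e\to u}(z)m_{e\to v}(z)$.
The messages form a \emph{complex fixed point} if all $Z_v$ and $Z_e$ are non-zero and $n_{v\to e}=(Z_v/Z_e)m_{e\to u}$ for all $v$ and $e\in E_v$.
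Its value is $\zeta(m):=\prod_vZ_v/\prod_eZ_e$, and its beliefs are
\begin{equation*}
b_v(\bm{x})=\frac{g_v(\bm{x})}{Z_v}\prod_{e\in E_v}m_{e\to v}(x_e),\qquad
b_e=\frac{m_{e\to u}m_{e\to v}}{Z_e}.
\end{equation*}
We say that $b\in\cL(G)$ \emph{is a BP fixed point} if it is the family of beliefs of a fixed point with non-negative messages.
\end{definition}
The beliefs of a complex fixed point are consistent and have mass one.
Rescaling a message changes neither the beliefs nor the value.

Fix $b\in\cL(G)$, and let $\cA_e$ and $\cB_v$ be the supports of $b_e$ and $b_v$.
The symbols in $\cX\setminus\cA_e$ and the assignments in $\cS_v\setminus\cB_v$ are called \emph{unused}, and the others are called \emph{used}.
The point $b$ is interior if nothing is unused.
A \emph{direction} at $b$ is a consistent family $\delta$ of mass zero that is non-negative at the unused assignments.
By~\eqref{eq:cons} it is also non-negative at the unused symbols, so $b+\epsilon\delta\in\cL(G)$ for small $\epsilon>0$.

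\begin{definition}[Stationary point]
A point $b\in\cL(G)$ is stationary if the one-sided derivative of $\FB$ at $b$
\begin{enumerate}
\item[(i)] is zero in every direction that vanishes at all unused assignments, and
\item[(ii)] is not $-\infty$ in any direction.
\end{enumerate}
\end{definition}
For interior points this is ordinary stationarity.
To analyze (ii), we compare the weight that $\delta$ puts on unused assignments with the weight that it puts on unused symbols:
\begin{equation*}
\chi(\delta):=\sum_v\sum_{\bm{x}\in\cS_v\setminus\cB_v}\delta_v(\bm{x})-\sum_e\sum_{z\notin\cA_e}\delta_e(z).
\end{equation*}
Counts of this kind are used in~\cite{yfw}, \cite{ccm} for positive local functions and in~\cite{vperm} for the permanent.

\begin{lemma}[Stationary condition on the boundary]\label{lem:stat}
A point $b\in\cL(G)$ is stationary if and only if the following two conditions hold.
\begin{enumerate}
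\item[(S1)] There are constants $c_v>0$ and functions $\mu_{e,v}\colon\cX\to\mathbb{R}_{>0}$, equal to $1$ at the unused symbols, such that
\begin{equation*}
\beta_v(\bm{x}):=\frac{g_v(\bm{x})}{c_v}\prod_{e\in E_v}\mu_{e,v}(x_e),\quad \beta_e:=\mu_{e,u}\mu_{e,v}
\end{equation*}
agree with $b_v$ on $\cB_v$ and with $b_e$ on $\cA_e$.
\item[(S2)] There are an integer $\kappa\ge1$ and functions $w_{e,v}\colon\cX\to\mathbb{Z}$ such that
\begin{equation*}
w_{e,u}(z)+w_{e,v}(z)=\kappa\,\ind\{z\notin\cA_e\},
\end{equation*}
and $w_v(\bm{x}):=\sum_{e\in E_v}w_{e,v}(x_e)$ is zero on $\cB_v$ and at least $\kappa$ on $\cS_v\setminus\cB_v$.
\end{enumerate}
Under (S1), $\ZB(b)=\prod_vc_v$, and every direction $\delta$ satisfies
\begin{equation}
\FB(b+\epsilon\delta)-\FB(b)=\chi(\delta)\,\epsilon(\log\epsilon-1)+\epsilon\mathcal{D}(\delta)+O(\epsilon^2)
\label{eq:expand}
\end{equation}
where
\begin{align*}
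\mathcal{D}(\delta)&:=\sum_v\sum_{\bm{x}\in\cS_v\setminus\cB_v}\delta_v(\bm{x})\log\frac{\delta_v(\bm{x})}{\beta_v(\bm{x})}\\
&\qquad-\sum_e\sum_{z\notin\cA_e}\delta_e(z)\log\delta_e(z).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Condition (i) is stationarity of a smooth function of the used entries under linear constraints.
By Lagrange multipliers, it holds if and only if there are functions $l_{e,v}$ on $\cA_e$ for which $\log(b_v/g_v)-\sum_el_{e,v}(x_e)$ is constant on $\cB_v$ and $\log b_e-l_{e,u}-l_{e,v}$ is constant on $\cA_e$.
The latter constant can be absorbed into $l_{e,u}$.
Taking exponentials shows that (i) is equivalent to (S1).

Assume (S1).
By~\eqref{eq:cons}, every $b'\in\cL(G)$ satisfies
\begin{align*}
\FB(b')&=-\sum_v\log c_v+\sum_v\sum_{\bm{x}}b'_v(\bm{x})\log\frac{b'_v(\bm{x})}{\beta_v(\bm{x})}\\
&\qquad-\sum_e\sum_zb'_e(z)\log\frac{b'_e(z)}{\beta_e(z)}.
\end{align*}
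The choice $b'=b$ gives $\ZB(b)=\prod_vc_v$.
Now let $b'=b+\epsilon\delta$.
The unused entries contribute $\chi(\delta)\epsilon\log\epsilon+\epsilon\mathcal{D}(\delta)$.
Each used entry contributes $\epsilon$ times the corresponding entry of $\delta$, with the sign of its sum, up to $O(\epsilon^2)$.
These contributions add up to $-\epsilon\chi(\delta)$ because $\delta$ has mass zero.
This proves~\eqref{eq:expand}, so (ii) means that $\chi\le0$ on all directions.

Adding a multiple of $b$ to $\delta$ does not change $\chi(\delta)$.
Hence (ii) means that $\chi\le0$ on the cone of all consistent families that are non-negative at the unused assignments.
By Farkas' lemma, this holds if and only if there is an identity of linear forms
\begin{align*}
-\chi(\delta)&=\sum_v\sum_{\bm{x}\in\cS_v\setminus\cB_v}\rho_v(\bm{x})\delta_v(\bm{x})\\
&\quad+\sum_{v,\,e\in E_v,\,z}w_{e,v}(z)\Bigl(\delta_e(z)-\sum_{\bm{x}\colon x_e=z}\delta_v(\bm{x})\Bigr)
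\end{align*}
with $\rho\ge0$ and with rational coefficients.
Comparing coefficients gives the relations in (S2) with $\kappa=1$ and rational $w$.
Clearing denominators gives (S2), and dividing (S2) by $\kappa$ gives back the identity.
\end{IEEEproof}

\begin{corollary}\label{cor:class}
Every local minimum of $\FB$ and every BP fixed point is stationary.
For a BP fixed point, $\zeta(m)=\ZB(b)$, and $w$ can be chosen to vanish at the used symbols.
\end{corollary}
\begin{IEEEproof}
The claim for local minima follows from the definition.
For a BP fixed point, rescale the messages so that $Z_e=1$.
Their values at the used symbols give (S1) with $c_v=Z_v$.
Let $\kappa=2$ and $w=0$ at the used symbols.
At an unused symbol $z$, one or both of the messages on $e$ vanish.
Put $w_{e,v}(z)=2$ and $w_{e,u}(z)=0$ if only $m_{e\to v}(z)$ vanishes, and put both equal to $1$ if both vanish.
For an unused assignment $\bm{x}$ at $v$, some $m_{e\to v}(x_e)$ is zero.
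If this happens for two edges, then $w_v(\bm{x})\ge2$.
If it happens for just one edge $e$, then $n_{v\to e}(x_e)>0$.
Thus $m_{e\to u}(x_e)>0$ and $w_{e,v}(x_e)=2$.
\end{IEEEproof}

\section{Loop calculus at arbitrary stationary points}\label{sec:loop}
\subsection{Holographic transformation}
A holographic transformation~\cite{valiant}, \cite{cc2007} consists of a finite set $\mathcal{Y}$ containing $0$ and functions $\phi_{e,v}\colon\cX\times\mathcal{Y}\to\mathbb{C}$ with
\begin{equation}
\sum_{y\in\mathcal{Y}}\phi_{e,u}(z,y)\phi_{e,v}(z',y)=\ind\{z=z'\}.
\label{eq:inv}
\end{equation}
Replacing each $g_v$ by $\hat g_v(\bm{y}):=\sum_{\bm{x}}g_v(\bm{x})\prod_{e\in E_v}\phi_{e,v}(x_e,y_e)$ preserves the partition function.
We call the transformation a \emph{holographic loop calculus} if $\hat g_v(\bm{y})=0$ whenever exactly one coordinate of $\bm{y}$ is non-zero.
Its leading term is $\prod_v\hat g_v(\bm{0})$.
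The next lemma is known; see~\cite{cc2007}, \cite[Section IV]{mori} and~\cite{hv2025}.

\begin{lemma}\label{lem:hol}
A holographic loop calculus with leading term $\zeta\ne0$ exists if and only if there is a complex fixed point of value $\zeta$.
\end{lemma}
\begin{IEEEproof}
Given the transformation, put $m_{e\to v}:=\phi_{e,v}(\cdot,0)$.
Then $Z_v=\hat g_v(\bm{0})$, and~\eqref{eq:inv} gives $n_{v\to e}=Z_vm_{e\to u}$.
Pairing this equality with $m_{e\to v}$ gives $Z_e=1$.
Conversely, take a fixed point with $Z_e=1$.
Extend $m_{e\to u}$ to a basis $(\phi_{e,u}(\cdot,y))_y$ by vectors whose bilinear pairing with $m_{e\to v}$ is zero, and let $(\phi_{e,v}(\cdot,y))_y$ be the dual basis.
Then $\phi_{e,v}(\cdot,0)=m_{e\to v}$, and the fixed point equations give the required zeros.
\end{IEEEproof}

\subsection{Belief propagation over formal power series}
Mori observed that holographic transformations make sense over any commutative ring~\cite[Section IV]{mori}.
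We use the ring $R:=\mathbb{R}[[s,t]]$, in which a suitable fixed point always exists.
Let $b$ be stationary, and fix $\mu$, $c$, $w$ and $\kappa$ as in Lemma~\ref{lem:stat}.
Put
\begin{equation*}
\tilde b_v(\bm{x}):=\beta_v(\bm{x})s^{w_v(\bm{x})},\qquad
\tilde b_e(z):=\begin{cases}b_e(z),&z\in\cA_e\\ s^\kappa,&z\notin\cA_e.\end{cases}
\end{equation*}
Thus $\tilde b_v=b_v$ on $\cB_v$, and all other values of $\tilde b_v$ lie in $s^\kappa R$.
By (S1) and (S2), every $\bm{x}\in\cX^E$ satisfies
\begin{equation}
\prod_vg_v(\bm{x}_{E_v})=\ZB(b)\frac{\prod_v\tilde b_v(\bm{x}_{E_v})}{\prod_e\tilde b_e(x_e)}.
\label{eq:repara}
\end{equation}
This extends the reparametrization of Wainwright, Jaakkola and Willsky~\cite{wjw} to the boundary.

The second variable interpolates between cutting an edge and keeping it.
Define a symmetric matrix on each edge by
\begin{equation*}
M_e(z,z'):=(1-t)\ind\{z,z'\in\cA_e\}+t\,\frac{\ind\{z=z'\}}{\tilde b_e(z)}.
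\end{equation*}
In this subsection and the next, $n_{v\to e}$ and $Z_v$ are given by~\eqref{eq:n} and~\eqref{eq:Zv} with $\tilde b_v$ in place of $g_v$.
Let $\nu_{v\to e}:=n_{v\to e}/\sum_{z\in\cA_e}n_{v\to e}(z)$.
The BP update for the network with edge matrices $M_e$ is $m_{e\to u}\leftarrow M_e\nu_{v\to e}$, that is,
\begin{equation}
m_{e\to u}(z)\leftarrow\begin{cases}
1-t+t\,\nu_{v\to e}(z)/b_e(z),&z\in\cA_e\\
t\,s^{-\kappa}\nu_{v\to e}(z),&z\notin\cA_e.
\end{cases}
\label{eq:update}
\end{equation}

\begin{lemma}\label{lem:formal}
Let $\mathcal{M}$ be the set of $R$-valued messages whose values at the used symbols lie in $1+s^\kappa R$.
The update~\eqref{eq:update} maps $\mathcal{M}$ into itself and has a unique fixed point there.
Starting from $m_{e\to v}(z)=\ind\{z\in\cA_e\}$, $k$ iterations determine this fixed point modulo $t^{k+1}$.
At the fixed point, all $Z_v$ and all
\begin{equation*}
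Z_e:=\nu_{u\to e}^{\mathsf{T}}M_e\nu_{v\to e}=m_{e\to v}^{\mathsf{T}}\nu_{v\to e}
\end{equation*}
lie in $1+s^\kappa R$.
\end{lemma}
\begin{IEEEproof}
Let $m\in\mathcal{M}$.
In~\eqref{eq:n}, a used assignment $\bm{x}$ contributes an element of $b_v(\bm{x})+s^\kappa R$, and an unused one contributes an element of $s^\kappa R$.
Hence $n_{v\to e}(z)\in b_e(z)+s^\kappa R$ for every $z$.
The denominator of $\nu_{v\to e}$ is therefore a unit in $1+s^\kappa R$, and
\begin{equation}
\nu_{v\to e}(z)\in b_e(z)+s^\kappa R.
\label{eq:nu}
\end{equation}
Since $b_e(z)=0$ at unused symbols, \eqref{eq:update} produces an element of $\mathcal{M}$.

If two elements of $\mathcal{M}$ agree modulo $t^k$, the corresponding functions $\nu$ differ by elements of $t^kR\cap s^\kappa R=t^ks^\kappa R$.
So their updates agree modulo $t^{k+1}$.
The update is thus a contraction in the $t$-adic metric, for which $\mathcal{M}$ is complete.
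Its fixed point is congruent to $\ind\{z\in\cA_e\}$ modulo $t$, which gives the claim about iterations.
The last claim follows from~\eqref{eq:nu} and the same observation for $n_{v\to e}$.
\end{IEEEproof}

\subsection{The loop series}
Let $m$ be the fixed point of Lemma~\ref{lem:formal}, and put
\begin{equation*}
C_e(z,z'):=Z_eM_e(z,z')-m_{e\to u}(z)m_{e\to v}(z')
\end{equation*}
where $z$ is the symbol on the side of $u$ and $z'$ is the symbol on the side of $v$.
For $E'\subseteq E$, define an element of $R[s^{-1}]$ by
\begin{align}
\cW(E')&:=\frac1{\prod_{e\in E}Z_e}\sum_{(\bm{x}^v\in\cS_v)_v}\ \prod_{e\in E'}C_e(x^u_e,x^v_e)\nonumber\\
&\qquad\cdot\prod_v\Biggl(\tilde b_v(\bm{x}^v)\prod_{e\in E_v\setminus E'}m_{e\to v}(x^v_e)\Biggr).
\label{eq:W}
\end{align}
A node not touched by $E'$ contributes just the factor $Z_v$.
So, as in the ordinary loop calculus, \eqref{eq:W} requires a summation only over the subgraph $E'$.
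The coefficient of $s^jt^k$ in a series $P$ is written $[s^jt^k]P$.

\begin{theorem}[Loop calculus at arbitrary stationary points]\label{thm:main}
Let $b$ be any stationary point of the Bethe free energy, let $L\ge|E|$ be an integer, and put
\begin{equation*}
\cK_G(E'):=\sum_{k=0}^L[s^0t^k]\,\cW(E').
\end{equation*}
Then $\cK_G(\varnothing)=1$, the weight $\cK_G(E')$ vanishes unless $E'$ is a generalized loop, and
\begin{equation}
Z(G)=\ZB(b)\Biggl(1+\sum_{E'\in\mathcal{G}}\cK_G(E')\Biggr).
\label{eq:main}
\end{equation}
In particular, \eqref{eq:main} holds at every local minimum, and~\eqref{eq:LC} holds for every factor graph.
If $b$ is interior, $\cK_G(E')$ is the weight in~\cite[Theorem 12]{mori}.
\end{theorem}
\begin{IEEEproof}
Let
\begin{equation*}
P(s,t):=\sum_{(\bm{x}^v\in\cS_v)_v}\ \prod_v\tilde b_v(\bm{x}^v)\prod_eM_e(x^u_e,x^v_e).
\end{equation*}
This is a polynomial in $t$ of degree at most $|E|$, whose coefficients are Laurent polynomials in $s$.
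By~\eqref{eq:repara}, $P(s,1)=Z(G)/\ZB(b)$.
Hence
\begin{equation*}
\sum_{k=0}^L[s^0t^k]P=\frac{Z(G)}{\ZB(b)}.
\end{equation*}
Next we split each edge into a rank-one part and a remainder, as in~\cite{cc2006}, \cite{xz}, \cite{evenbly}:
\begin{equation*}
M_e=\bigl(m_{e\to u}m_{e\to v}^{\mathsf{T}}+C_e\bigr)/Z_e.
\end{equation*}
Expanding the product over the edges gives $P=\sum_{E'\subseteq E}\cW(E')$.

Suppose that $E'\cap E_v=\{e\}$.
The summation over $\bm{x}^v$ in~\eqref{eq:W} then produces a multiple of
\begin{equation*}
C_e\nu_{v\to e}=Z_em_{e\to u}-m_{e\to u}Z_e=0.
\end{equation*}
Thus $\cW(E')=0$.
Moreover, $\cW(\varnothing)=\prod_vZ_v/\prod_eZ_e$ lies in $1+s^\kappa R$ by Lemma~\ref{lem:formal}.
This gives $\cK_G(\varnothing)=1$ and proves~\eqref{eq:main}.
Corollary~\ref{cor:class} shows that local minima are covered.

Finally, let $b$ be interior.
Then $\tilde b_v=b_v$, the fixed point is $m\equiv1$, and $Z_v=Z_e=1$.
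For $e=(i,a)$ we obtain
\begin{align*}
C_e(z,z')&=t\left(\frac{\ind\{z=z'\}}{b_i(z)}-1\right)\\
&=t\sum_{y=1}^{|\cX|-1}\frac{\partial\log b_i(z)}{\partial\theta_y}\frac{\partial\log b_i(z')}{\partial\eta_y}
\end{align*}
where $\bm{\theta}$ and $\bm{\eta}$ are natural and expectation parameters of $b_i$.
The second equality is proved in~\cite[Appendix C]{mori}.
Hence $\cW(E')$ is $t^{|E'|}$ times
\begin{align*}
&\sum_{\bm{y}_{E'}}\prod_{a\in F}\Biggl\langle\prod_{e=(i,a)\in E'}\frac{\partial\log b_i(X_i)}{\partial\theta_{y_e}}\Biggr\rangle_{b_a}\\
&\qquad\cdot\prod_{i\in V}\Biggl\langle\prod_{e=(i,a)\in E'}\frac{\partial\log b_i(X_i)}{\partial\eta_{y_e}}\Biggr\rangle_{b_i}
\end{align*}
where $\langle\cdot\rangle$ denotes expectation.
This is Mori's weight.
\end{IEEEproof}

At a boundary point, the individual weights may depend on $\mu$, $w$ and $L$, although their sum does not.
Remark~\ref{rem:limit} below shows that they can be made to converge to the ordinary weights whenever $b$ is a BP fixed point.

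\section{Boundary minima and fixed points of belief propagation}\label{sec:fixed}
By Lemma~\ref{lem:hol}, the formal variables can be avoided when $b$ is a BP fixed point.
This section determines when a local minimum has that property.

\subsection{Closed supports}
Given $b\in\cL(G)$, we run BP on supports.
Start with $\cT_{e\to v}:=\cA_e$ for all $v$ and $e\in E_v$, and apply the following rule until nothing changes:
\begin{quote}
if $\bm{x}\in\cS_v$ and $x_{e'}\in\cT_{e'\to v}$ for all $e'\in E_v\setminus\{e\}$, add $x_e$ to $\cT_{e\to u}$.
\end{quote}
The result is the smallest family of sets that contains the sets $\cA_e$ and is stable under the rule.

\begin{definition}[Closed point]
The point $b$ is closed if, for every $v$, each $\bm{x}\in\cS_v$ with $x_e\in\cT_{e\to v}$ for all $e\in E_v$ belongs to $\cB_v$.
\end{definition}
This property depends only on supports, and it can be tested in time polynomial in the size of the tables.

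Suppose that $b$ is stationary and closed.
Let $I$ be the set of triples $\alpha=(e,u,z)$ with $z\in\cT_{e\to u}\setminus\cA_e$.
For such a triple, let
\begin{equation*}
\cS_\alpha:=\{\bm{x}\in\cS_v\mid x_e=z,\ x_{e'}\in\cT_{e'\to v}\text{ for }e'\ne e\}.
\end{equation*}
The set $\cS_\alpha$ is non-empty and consists of unused assignments.
Since $b$ is closed, it follows that $z\notin\cT_{e\to v}$.
Therefore
\begin{equation}
\cT_{e\to u}\cap\cT_{e\to v}=\cA_e.
\label{eq:oneway}
\end{equation}

The functions $\mu$ in (S1) need not be unique.
Let $\Omega$ be the vector space of families $(\omega_{e,v}\colon\cA_e\to\mathbb{R})$ such that
\begin{equation*}
\omega_{e,u}+\omega_{e,v}=0,\qquad
\sum_{e\in E_v}\omega_{e,v}(x_e)=0\quad(\bm{x}\in\cB_v).
\end{equation*}
For $\omega\in\Omega$ and $r\in\mathbb{R}_{\ge0}^I$, define $r_{e\to u}(z)$ to be $\exp\{\omega_{e,u}(z)\}$ if $z\in\cA_e$, to be $r_\alpha$ if $\alpha=(e,u,z)\in I$, and to be $0$ otherwise.
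For $\alpha=(e,u,z)\in I$, put
\begin{equation*}
\Phi_\alpha(r,\omega):=\sum_{\bm{x}\in\cS_\alpha}\beta_v(\bm{x})\prod_{e'\in E_v\setminus\{e\}}r_{e'\to v}(x_{e'}).
\end{equation*}

\begin{lemma}\label{lem:crit}
A stationary point $b$ is a BP fixed point if and only if it is closed and the system
\begin{equation}
r_\alpha\ge\Phi_\alpha(r,\omega),\qquad\alpha\in I
\label{eq:gp}
\end{equation}
has a solution $(r,\omega)\in\mathbb{R}_{\ge0}^I\times\Omega$.
\end{lemma}
\begin{IEEEproof}
Suppose that $b$ is closed and~\eqref{eq:gp} has a solution.
The map $\Phi(\cdot,\omega)$ is monotone, so its iterates from $0$ increase and are bounded by that solution.
Their limit satisfies $r=\Phi(r,\omega)$.
Put $m_{e\to v}:=\mu_{e,v}r_{e\to v}$.
Closedness and~\eqref{eq:oneway} show that $Z_v=c_v$ and $Z_e=1$, and that the beliefs are $b$.
It remains to check that $n_{v\to e}(z)=c_vm_{e\to u}(z)$.
If $z\in\cA_e$, only used assignments contribute to the left-hand side, which is therefore
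\begin{equation*}
c_vb_e(z)/m_{e\to v}(z)=c_vm_{e\to u}(z).
\end{equation*}
If $(e,u,z)\in I$, the equality is $r=\Phi(r,\omega)$.
If $z\notin\cT_{e\to u}$, both sides vanish.

Conversely, let $m$ be a non-negative fixed point with beliefs $b$.
The supports of the messages contain the sets $\cA_e$ and are stable under the rule, so they contain the sets $\cT_{e\to v}$.
The formula for $b_v$ now shows that $b$ is closed.
Rescale so that $Z_e=1$.
Then $\prod_vZ_v=\prod_vc_v$ by Corollary~\ref{cor:class}.
Multiplying the two messages on each edge of a spanning tree by reciprocal constants, we can arrange that $Z_v=c_v$ for all $v$.
Now $\omega_{e,v}:=\log(m_{e\to v}/\mu_{e,v})$ on $\cA_e$ defines an element of $\Omega$.
Put $r_\alpha:=m_{e\to u}(z)$ for $\alpha=(e,u,z)$.
Then $\Phi_\alpha(r,\omega)$ is a partial sum of $n_{v\to e}(z)/c_v=r_\alpha$, and~\eqref{eq:gp} follows.
\end{IEEEproof}

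\begin{remark}\label{rem:limit}
Let $b$ be a BP fixed point.
Absorb $\omega$ into $\mu$, so that~\eqref{eq:gp} is solvable with $\omega=0$, and let $w$ vanish at the used symbols.
By induction on the iterations, the messages of Lemma~\ref{lem:formal} equal $1$ at the used symbols, equal $s^{-w_{e,u}(z)}r_\alpha(t)$ at $\alpha=(e,u,z)\in I$, and vanish elsewhere.
Here $r(t)$ is the power series solution of $r=t\Phi(r,0)$.
All $Z_v$ and $Z_e$ equal $1$, and the powers of $s$ cancel in~\eqref{eq:W}.
So $\cW(E')$ is a polynomial in $t$ and $r(t)$.
The series $r(t)$ has non-negative coefficients, and at $t=1$ it sums to the limit constructed in the proof above.
Hence, as $L\to\infty$, the weight $\cK_G(E')$ tends to the ordinary loop weight at that fixed point.
\end{remark}

\subsection{Local minima}
At a local minimum, the system~\eqref{eq:gp} can only barely fail.
For $\tau>0$, let $G^\tau$ be obtained from $G$ by multiplying $h_i(z)$ by $\tau$ whenever $b_i(z)=0$.
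A stationary point $b$ of $G$ is stationary for $G^\tau$, with the same $\mu$, $c$ and $w$.

\begin{lemma}\label{lem:dual}
A closed local minimum $b$ of the Bethe free energy of $G$ is a BP fixed point of $G^\tau$ for every $\tau\in(0,1)$.
\end{lemma}
The proof is given in the Appendix.

\begin{theorem}[Local minima for generic fields]\label{thm:generic}
Fix the graph and arbitrary non-negative functions $(f_a)_{a\in F}$ with $Z(G)>0$.
For Lebesgue-almost every $(h_i)_{i\in V}$, a local minimum of the Bethe free energy is a BP fixed point if and only if it is closed.
\end{theorem}
\begin{IEEEproof}
Closedness is necessary by Lemma~\ref{lem:crit}.
For sufficiency, use the coordinates $\bm{\theta}:=(\log h_i(z))_{i,z}$, and note that $\cL:=\cL(G)$ does not depend on them.
Fix subsets $A=(A_i\subseteq\cX)_{i\in V}$.
Let $\cL_A$ consist of the points of $\cL$ whose $i$-th marginal is supported in $A_i$ for all $i$.
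Fix also a closed box $Q$ with rational corners that meets $\cL_A$.
The set
\begin{equation*}
\Theta:=\Bigl\{\bm{\theta}\Bigm|\min_{\cL\cap Q}\FB=\min_{\cL_A\cap Q}\FB\Bigr\}
\end{equation*}
is closed, because both minima are continuous in $\bm{\theta}$.
Let $\bm{d}:=(\ind\{z\notin A_i\})_{i,z}$.
Moving $\bm{\theta}$ in the direction $-\bm{d}$ does not decrease $\FB$, and does not change it on $\cL_A$.
So $\Theta-c\bm{d}\subseteq\Theta$ for all $c\ge0$.
The Borel set
\begin{equation*}
N_{A,Q}:=\Theta\setminus\bigcup_{k\ge1}(\Theta-\bm{d}/k)
\end{equation*}
is empty if $\bm{d}=0$.
Otherwise it meets every line parallel to $\bm{d}$ in at most one point.
Hence it is null, and so is the countable union of all the sets $N_{A,Q}$.

Let $\bm{\theta}$ lie outside this union, and let $b$ be a closed local minimum.
Let $A_i$ be the support of $b_i$.
Choose $Q$ with $b$ in its interior, so small that $b$ minimizes $\FB$ on $\cL\cap Q$.
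Then $\bm{\theta}\in\Theta$, and therefore $\bm{\theta}+\bm{d}/k\in\Theta$ for some $k$.
For the fields $\bm{\theta}+\bm{d}/k$, the point $b$ still minimizes $\FB$ on $\cL_A\cap Q$, and hence on $\cL\cap Q$.
It is thus a closed local minimum for these fields.
Apply Lemma~\ref{lem:dual} to them with $\tau=\exp\{-1/k\}$.
\end{IEEEproof}

The null set cannot be omitted, as the familiar example of a non-diagonalizable transfer matrix shows.
\begin{example}
Take two binary variables with $h_i\equiv1$ and the two factors $\ind\{x_1\le x_2\}$ and $\ind\{x_2\le x_1\}$.
Then $\cL(G)$ is a segment on which $\FB=0$.
The point mass at $(0,0)$ is a closed minimum, since the symbol $1$ is added in only one direction around the cycle.
For $G^\tau$, the system~\eqref{eq:gp} reduces to $r\ge1+\tau r'$ and $r'\ge1+\tau r$.
It is solvable exactly when $\tau<1$.
\end{example}

\subsection{Binary linear codes}
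For parity checks, neither closedness nor genericity has to be assumed.

\begin{theorem}\label{thm:code}
Let $\cX=\mathbb{F}_2$, and suppose that the support of every $f_a$ is an affine subspace.
Then $b\in\cL(G)$ is a BP fixed point if and only if it is stationary.
In particular, every local minimum is a BP fixed point, and there is a holographic loop calculus with leading term $\ZB(G)$.
\end{theorem}
\begin{IEEEproof}
One direction is Corollary~\ref{cor:class}.
Let $b$ be stationary, and take $w$ and $\kappa$ from (S2).
Call $e$ frozen if $|\cA_e|=1$.
Every $\cS_v$ is an affine space, and so is $\cB'_v:=\cS_v\cap\prod_{e\in E_v}\cA_e\supseteq\cB_v$.
The translate of $\cB'_v$ through any $\bm{x}\in\cS_v$ lies in $\cS_v$.
On this translate the frozen coordinates are constant, and each other coordinate is balanced.

We first show that $b$ is closed.
Let $\bar w_{e,v}$ be the mean of $w_{e,v}$ over $\cA_e$.
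The mean of $w_v$ over $\cB'_v$ is $\sum_{e\in E_v}\bar w_{e,v}$.
These means are non-negative, and they sum to zero over $v$ because $\bar w_{e,u}+\bar w_{e,v}=0$.
So they all vanish, and $\cB'_v=\cB_v$.
For a frozen edge $e$ with unused symbol $z$, put $\rho_{e,v}:=w_{e,v}(z)-\bar w_{e,v}$.
Then $\rho_{e,u}+\rho_{e,v}=\kappa$.
If $\bm{x}\in\cS_v$ is unused, so is the whole translate through $\bm{x}$.
Averaging $w_v$ over this translate gives
\begin{equation}
\sum_{e\in E_v\colon x_e\notin\cA_e}\rho_{e,v}\ge\kappa.
\label{eq:rho}
\end{equation}
We claim that $\rho_{e,u}\le0$ whenever the unused symbol is added to $\cT_{e\to u}$.
Indeed, apply~\eqref{eq:rho} to the assignment that adds it.
By induction the other terms are non-positive, so $\rho_{e,v}\ge\kappa$, which proves the claim.
By~\eqref{eq:rho} again, no unused assignment at $v$ has all its coordinates in the sets $\cT_{e\to v}$.
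Thus $b$ is closed.

Now let $\alpha=(e,u,z)\in I$ be added by the assignment $\bm{x}'\in\cS_\alpha$.
Take any $\bm{x}\in\cS_\alpha$ and $\bm{x}^0\in\cB_v$, and put $\bm{x}'':=\bm{x}+\bm{x}'+\bm{x}^0\in\cS_v$.
Then $x''_e=x^0_e\in\cA_e$.
For $e'\ne e$ we have $x''_{e'}\in\cT_{e'\to v}$, since every subset of $\mathbb{F}_2$ is closed under sums of three elements.
Closedness gives $\bm{x}''\in\cB_v$, so $\bm{x}$ and $\bm{x}'$ agree on all frozen edges.
Consequently $\Phi_\alpha$ involves only unknowns $r_{\alpha'}$ that were added before $\alpha$.
The equations $r=\Phi(r,0)$ can therefore be solved one after another.
Lemmas~\ref{lem:crit} and~\ref{lem:hol} complete the proof.
\end{IEEEproof}

\section{A factor graph without a holographic loop calculus at its minimum}\label{sec:example}
It remains to ask whether negative or complex messages can replace the formal variables when the minimum is not closed.
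They cannot in general.
Let $G_\lambda$ have five binary variables $x_1,x_2,x_3,y,y'$ and the five factors
\begin{align*}
f_a&=\ind\{x_1+x_2+x_3\le1\}\\
f_{a'}&=\ind\{x_1+x_2+x_3+y=1\}\\
f_{a_1}=f_{a_2}=f_{a_3}&=\ind\{y=y'\}
\end{align*}
where the sums are taken in $\mathbb{Z}$.
Let $h_y(1)=\lambda$, and let all other values of the local fields be $1$.
There are four configurations of non-zero weight.
Configuration $0$ has $y=y'=1$, and configuration $j\in\{1,2,3\}$ has $x_j=1$; the other variables are zero.
Every local assignment occurs in one of them, so no assignment can be pruned as useless.

\begin{theorem}\label{thm:counter}
Let $0<\lambda\le1/4$.
Then $\ZB(G_\lambda)=4/3$, while every complex fixed point has $|\zeta(m)|\le1$.
The inequality $\sup_m|\zeta(m)|<\ZB$ persists under all sufficiently small perturbations of the non-zero values of the local functions.
Hence none of these factor graphs has a holographic loop calculus with leading term $\ZB$, for any set $\mathcal{Y}$.
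\end{theorem}
\begin{IEEEproof}
We allow arbitrary positive values on the given supports, and write $\lambda_j$ for the weight of configuration $j$.
For $G_\lambda$ itself, $(\lambda_0,\dotsc,\lambda_3)=(\lambda,1,1,1)$.
A consistent family of mass one is determined by $p_0:=b_y(1)$ and $p_j:=b_{x_j}(1)$, which satisfy $p_0+p_1+p_2+p_3=1$.
With $\psi(p):=-p\log p+(1-p)\log(1-p)$, a direct computation gives
\begin{equation*}
-\FB=\sum_{j=0}^3p_j\log\lambda_j+2(1-p_0)\log(1-p_0)+\sum_{j=1}^3\psi(p_j).
\end{equation*}

\emph{The minimum for $G_\lambda$.}
We have $\psi''(p)=1/(1-p)-1/p$, so $\psi''(p)+\psi''(p')<0$ for $p+p'<1$.
Thus, for fixed $p_0$, a minimizer has $p_1=p_2=p_3$ unless some $p_j$ is $1$, in which case $\FB=0$.
On the line $p_1=p_2=p_3$, the second derivative of $-\FB$ with respect to $p_0$ is $1/(1-p_0)+1/(2+p_0)>0$.
The values of $-\FB$ at $p_0=0$ and $p_0=1$ are $\log(4/3)$ and $\log\lambda$.
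So the unique minimizer $b^*$ has $p_0=0$ and $p_1=p_2=p_3=1/3$, and $\ZB(G_\lambda)=4/3$.

\emph{The complex fixed points.}
Let $\zeta$ be the value of a complex fixed point, whose beliefs are now given by complex numbers $p_j$.
By the definition of the beliefs, $\prod_vg_v\prod_eb_e=\zeta\prod_vb_v$ on $\cX^E$.
At configuration $0$ and at configuration $j$, this reads
\begin{align}
\lambda_0p_0^7\Pi^2&=\zeta p_0^7\Pi\label{eq:c0}\\
\lambda_jp_j^2(1-p_0)^7\Pi_j^2&=\zeta p_j^3(1-p_0)^5\Pi_j\label{eq:cj}
\end{align}
where $\Pi:=\prod_{k=1}^3(1-p_k)$ and $\Pi_j$ is this product without the factor $k=j$.
We denote a message by the two nodes that it connects.
Since $x_j$ has degree two, $m_{x_j\to a}$ has the same zeros as $m_{a'\to x_j}$, and $m_{x_j\to a'}$ has the same zeros as $m_{a\to x_j}$.

Suppose that $p_0=0$.
Then $b_a(0,0,0)=0$, so $m_{x_j\to a}(0)=0$ for some $j$.
The formula for $b_a$ gives $p_k=0$ for the other two indices $k$.
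Hence $p_j=1$, and~\eqref{eq:cj} gives $\zeta=\lambda_j$.

Suppose that $p_0\ne0$.
Then $b_a(0,0,0)$ and $b_{a'}(0,0,0,1)$ are non-zero, so all $m_{x_j\to a}(0)$ and $m_{x_j\to a'}(0)$ are non-zero.
Thus $\Pi\ne0$, and~\eqref{eq:c0} gives $\zeta=\lambda_0\Pi$.
We claim that
\begin{equation}
\lambda_0p_j(1-p_j)=\lambda_j(p_1+p_2+p_3)^2,\qquad j=1,2,3.
\label{eq:quad}
\end{equation}
If $m_{y\to a'}(0)=0$, the formula for $b_{a'}$ gives $p_1=p_2=p_3=0$, and the claim holds.
Otherwise $m_{a'\to x_j}(1)\ne0$, so the formula for $b_a$ gives $p_j\ne0$ for $j=1,2,3$.
Also, the three messages $m_{a_k\to y}(0)$ are non-zero.
Each of them is a multiple of the product of the two messages $m_{a_l\to y'}(0)$ with $l\ne k$.
Therefore $1-p_0=b_{y'}(0)\ne0$.
Substituting $\zeta=\lambda_0\Pi$ in~\eqref{eq:cj} now yields~\eqref{eq:quad}.

For $G_\lambda$, the numbers $p_j(1-p_j)$ in~\eqref{eq:quad} are equal.
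So, up to order, $(p_1,p_2,p_3)$ is $(p,p,p)$ or $(p,p,1-p)$.
In the first case $p\in\{0,\lambda/(9+\lambda)\}$, and $|\lambda\Pi|\le\lambda$.
In the second case
\begin{equation*}
(1+\lambda)p^2+(2-\lambda)p+1=0.
\end{equation*}
The discriminant $\lambda^2-8\lambda$ is negative, so $|p|^2=1/(1+\lambda)$ and $|1-p|^2=4/(1+\lambda)$.
Thus $|\lambda\Pi|=4\lambda(1+\lambda)^{-3/2}<1$.
In all cases $|\zeta|\le1$.

\emph{Perturbations.}
Put $\sigma:=p_1+p_2+p_3$.
The quadratic parts $\lambda_0p_j^2+\lambda_j\sigma^2$ of~\eqref{eq:quad} have no common zero other than $0$.
Indeed, $\sigma=0$ forces all $p_j$ to vanish, and otherwise the numbers $p_j/\sigma$ would be purely imaginary with sum one.
Hence the solutions of~\eqref{eq:quad} are bounded, locally uniformly in $(\lambda_0,\dotsc,\lambda_3)$.
Since limits of solutions are solutions, the maximum of $|\lambda_0\Pi|$ over all solutions is upper semicontinuous.
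As $\ZB$ is continuous, the strict inequality persists.
The last statement follows from Lemma~\ref{lem:hol}.
\end{IEEEproof}

The minimizer $b^*$ is not closed: the assignment $(0,0,0)$ at $a$ is unused although each of its symbols is used.
Theorem~\ref{thm:main} applies to it nevertheless.
By Vontobel's theorem~\cite{vcover}, $\ZB(G_\lambda)$ is also the exponential growth rate of the average partition function of $M$-fold covers.
So a version of that theorem in terms of fixed points, of the kind conjectured in~\cite{hv2025}, needs a hypothesis that excludes $G_\lambda$.

\begin{remark}[Softening the constraints]
One cannot obtain a loop calculus for $G_\lambda$ as a termwise limit of Mori's formula under the natural softening.
Replace the zeros of the five factors by $\epsilon>0$, and take a global minimum.
It is an interior BP fixed point~\cite{yfw}, and it tends to the unique minimizer $b^*$ as $\epsilon\to0$.
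Since $b_a(0,0,0)\to0$ and $b_{x_j}(1)\to1/3$, we get $m_{x_j\to a}(0)/m_{x_j\to a}(1)\to0$ and hence $m_{x_j\to a'}(1)/m_{x_j\to a'}(0)\to0$.
Therefore $\varrho:=m_{a'\to y}(1)/m_{a'\to y}(0)\to\infty$.
The sum of Mori's weights over all subsets of the six edges at $a_1,a_2,a_3$ is
\begin{equation*}
\sum_{z,z'}\frac{b_{a_1}(z,z')b_{a_2}(z,z')b_{a_3}(z,z')}{b_y(z)^2\,b_{y'}(z')^2}.
\end{equation*}
The term $(0,0)$ tends to $1$.
Expressing the beliefs by messages shows that the term $(1,1)$ is $\lambda\varrho$ times the term $(0,0)$.
All terms are positive, so some loop weight is unbounded as $\epsilon\to0$.
\end{remark}

\appendix[Proof of Lemma~\ref{lem:dual}]
We show that the system~\eqref{eq:gp} for $G^\tau$ is solvable, which suffices by Lemma~\ref{lem:crit}.
The argument is the duality of geometric programming~\cite{dpz}.
Its dual variables turn out to be directions at $b$.
We may assume that $I\ne\varnothing$.

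Write $r_\alpha=\exp\{\xi_\alpha\}$.
For $\alpha=(e,u,z)\in I$ and $\bm{x}\in\cS_\alpha$, put
\begin{align*}
\ell_{\alpha,\bm{x}}(\xi,\omega)&:=\log\beta_v(\bm{x})+\ind\{v\in V\}\log\tau-\xi_\alpha\\
&\qquad+\sum_{e'\in E_v\setminus\{e\}}\log r_{e'\to v}(x_{e'})
\end{align*}
where $\beta_v$ refers to $G$.
This is an affine function of $(\xi,\omega)\in\mathbb{R}^I\times\Omega$.
We need a point at which $\log\sum_{\bm{x}\in\cS_\alpha}\exp\{\ell_{\alpha,\bm{x}}\}\le0$ for all $\alpha$.
Let $\pi$ range over the probability measures on the pairs $(\alpha,\bm{x})$, and write $\pi(\alpha)$ for the marginal.
By the Gibbs variational principle,
\begin{equation*}
\max_\alpha\log\sum_{\bm{x}\in\cS_\alpha}\exp\{\ell_{\alpha,\bm{x}}\}=\max_\pi\Psi(\pi;\xi,\omega)
\end{equation*}
where
\begin{equation*}
\Psi(\pi;\xi,\omega):=\sum_{\alpha,\bm{x}}\pi(\alpha,\bm{x})\left(\ell_{\alpha,\bm{x}}(\xi,\omega)-\log\frac{\pi(\alpha,\bm{x})}{\pi(\alpha)}\right).
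\end{equation*}
The function $\Psi$ is continuous and concave in $\pi$, which ranges over a simplex, and it is affine in $(\xi,\omega)$.
By the minimax theorem~\cite{sion},
\begin{equation*}
\inf_{\xi,\omega}\max_\pi\Psi=\sup_\pi\inf_{\xi,\omega}\Psi.
\end{equation*}
The inner infimum on the right is $-\infty$ unless $\Psi(\pi;\cdot,\cdot)$ is constant.
It is therefore enough to show that every such $\pi$ satisfies
\begin{equation}
\Psi(\pi;0,0)\le\frac{\log\tau}{\Delta}<0,\qquad\Delta:=\max_{i\in V}|E_i|.
\label{eq:goal}
\end{equation}

Fix such a $\pi$.
For $\alpha=(e,u,z)$ and $\bm{x}\in\cS_\alpha$, put
\begin{equation*}
\delta_v(\bm{x}):=\pi(\alpha,\bm{x}),\qquad\delta_e(z):=\pi(\alpha),
\end{equation*}
and let $\delta$ vanish at all other unused assignments and symbols.
This is well defined.
Indeed, by~\eqref{eq:oneway}, the pair $(e,z)$ determines $\alpha$, and $e$ is the only edge at $v$ with $x_e\notin\cT_{e\to v}$.

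We check~\eqref{eq:cons} at the unused symbols.
Let $\alpha=(e,u,z)\in I$.
At $v$, every assignment with $x_e=z$ and $\delta_v(\bm{x})>0$ lies in $\cS_\alpha$, because $z\notin\cT_{e\to v}$.
So~\eqref{eq:cons} holds at $v$.
At $u$, the equation~\eqref{eq:cons} says that the coefficient of $\xi_\alpha$ in $\Psi$ is zero, which is true by the choice of $\pi$.
For an unused symbol outside $\cT_{e\to u}\cup\cT_{e\to v}$, both sides of~\eqref{eq:cons} vanish.

The entries of $\delta$ at the used assignments and symbols must solve the linear system
\begin{equation*}
\delta_e(z)-\sum_{\bm{x}\in\cB_v,\,x_e=z}\delta_v(\bm{x})=\sum_{\bm{x}\in\cS_v\setminus\cB_v,\,x_e=z}\delta_v(\bm{x})
\end{equation*}
indexed by $v$, $e\in E_v$ and $z\in\cA_e$.
The left kernel of this system is exactly $\Omega$.
The pairing of its right-hand side with $\omega\in\Omega$ is the part of $\Psi$ that is linear in $\omega$, and this part is zero.
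So the system has a solution, and $\delta$ extends to a consistent family.
After subtracting a multiple of $b$, it is a direction at $b$.

Both sums in $\chi(\delta)$ equal one, so $\chi(\delta)=0$.
Since $b$ is a local minimum, \eqref{eq:expand} gives $\mathcal{D}(\delta)\ge0$.
On the other hand,
\begin{equation*}
\Psi(\pi;0,0)=-\mathcal{D}(\delta)+P\log\tau,\quad
P:=\sum_{i\in V}\sum_{\bm{x}\in\cS_i\setminus\cB_i}\delta_i(\bm{x}).
\end{equation*}
Every edge has exactly one endpoint in $V$.
Hence~\eqref{eq:cons} gives
\begin{equation*}
1=\sum_e\sum_{z\notin\cA_e}\delta_e(z)=\sum_{i\in V}|E_i|\sum_{\bm{x}\in\cS_i\setminus\cB_i}\delta_i(\bm{x})\le\Delta P.
\end{equation*}
Since $\log\tau<0$, this proves~\eqref{eq:goal}.\hfill\IEEEQED

\end{document}
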